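\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\CP}{\mathbb{CP}}\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\RRef}{Ref}\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\title{Entropy-minimizing diffeomorphisms of rational 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological entropy of a diffeomorphism is at least the logarithm of its spectral radius on homology. We ask when this bound is attained in a given mapping class of $\CP^2\#n\overline{\CP^2}$, $n\ge3$. We show that it is attained in the square of every smooth mapping class. It is also attained in every smooth class that preserves the positive cone, except possibly for one explicit family. The proof uses Coxeter theory to read off a birational map from the axis of the class in hyperbolic space. A surgery then turns this map into a diffeomorphism that is holomorphic wherever its dynamics is recurrent.
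\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $n\ge3$, let
\[ M_n:=\CP^2\#n\overline{\CP^2}. \]
The action on $H_2(M_n,\Z)$ identifies the topological mapping class group $\Mod(M_n)$ with $\mathrm O(1,n)(\Z)$; see \cite[Section 2.1]{LLR} for this theorem of Freedman, Quinn and others. Let $\Mod^+(M_n)$ be the subgroup of index two that preserves the positive cone. It acts on hyperbolic space $\HH^n$. We call a class \emph{smooth} if it contains a diffeomorphism, which is automatic for $n\le9$. All diffeomorphisms are $C^\infty$.

Write $\lambda(g)$ for the spectral radius of $g\in\Mod(M_n)$. By Yomdin's theorem \cite{Yom}, every diffeomorphism $f$ in the class $g$ has topological entropy
\begin{equation}\label{yomdin} h(f)\ge\log\lambda(g). \end{equation}
We call $f$ an \emph{entropy minimizer} if equality holds.

On a surface, the Nielsen--Thurston theory supplies a representative of least entropy in each mapping class. In higher dimensions, the problem of finding such representatives and comparing them with the homological bound goes back to Shub \cite{Shu} and Shub--Sullivan \cite{SS}. For the manifolds $M_n$ it reads as follows.
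\begin{itemize}
\item \emph{(Entropy realization)} Does every smooth class $g\in\Mod(M_n)$ contain an entropy minimizer?
\end{itemize}
Holomorphic automorphisms are entropy minimizers, by a theorem of Gromov \cite{Gro}. However, their classes are conjugate into the Weyl group $W_n$, which has infinite index in the group of smooth classes, and not every element of $W_n$ arises in this way.

\subsection{Statement of results}

If $g\in\Mod^+(M_n)$ and $\lambda(g)>1$, then $g$ translates along a geodesic in $\HH^n$, its \emph{axis}. An \emph{exceptional wall} is a hyperplane $e^\perp\subset\HH^n$, where $e$ is the image of an exceptional divisor class under a diffeomorphism. For smooth $g$, the \emph{crossing number} $k(g)$ is the number of exceptional walls that the axis crosses in one period.

\begin{theorem}[Entropy Realization]\label{main}
Let $n\ge3$ and let $g\in\Mod^+(M_n)$ be smooth. Then $g$ contains an entropy minimizer, except possibly when $\lambda(g)>1$, $k(g)=1$, and $\lambda(g)$ is a root of
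\begin{equation}\label{exc}
x^{d+1}-\mu x^d-\mu x+1\qquad\text{for some integers }\mu\ge2\text{ and }1\le d\le n-3.
\end{equation}
\end{theorem}

Squaring a class doubles its crossing number, so the next statement has no exceptions.

\begin{corollary}[Squares]\label{squares}
Let $n\ge3$ and let $f$ be any diffeomorphism of $M_n$. Then $f^2$ is topologically isotopic to a diffeomorphism of entropy $2\log\lambda(f_*)$.
\end{corollary}

\begin{corollary}\label{cases}
A smooth class $g\in\Mod^+(M_n)$ contains an entropy minimizer in each of the following cases:
\begin{enumerate}
\item $g\in W_n$;
\item $\lambda(g)=1$;
\item $\lambda(g)$ has degree at least $n-1$ over $\mathbb Q$;
\item $n=3$.
\end{enumerate}
\end{corollary}

\begin{remark}[On the excluded classes]
Theorem \ref{main} falls short of a complete answer in two ways. Classes that reverse the positive cone are covered only through their squares, and the family \eqref{exc} is left undecided. That family is not empty: for $n\ge4$ it contains products of a $(-2)$-reflection and a $(-1)$-reflection. The only step of the proof that fails for it is Proposition \ref{sink}.
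\end{remark}

The proof starts from an idea of Lee--Lewis--Raman \cite[Lemma 2.7, Remark 2.8]{LLR}. They place a fixed point of a finite-order class in a Coxeter chamber, and use its parabolic stabilizer as a substitute for Mori theory. We do the same with the axis of a class of infinite order. The walls containing the axis give a configuration of invariant curves. Each exceptional wall crossed by the axis gives an instruction: contract a $(-1)$-curve and blow up a different point. These instructions compose to a birational map, which loses homology at each contraction. We restore that homology by a surgery, and arrange that every orbit meeting the non-holomorphic part of the surgery comes from a source or falls into a sink. Gromov's volume estimate then still applies.

\begin{question}
Do the classes left undecided by Theorem \ref{main} contain entropy minimizers?
\end{question}

\subsection{Related work}

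McMullen \cite{McM} used cuspidal cubics to realize by automorphisms those elements of $W_n$ that have an eigenvector orthogonal to no root, including the Coxeter elements for $n\ge10$. Diller \cite{Dil} and Uehara \cite{Ueh} developed this method, and Uehara showed that every spectral radius occurring in a Weyl group $W_n$ is that of some rational surface automorphism. Corollary \ref{cases}(a) realizes every element of $W_n$ with the same entropy, in the smooth category. Classes with $k(g)\ge1$ contain no automorphism of any rational surface, so they lie outside the scope of those papers.

Farb--Looijenga \cite{FL} constructed infinitely many entropy minimizers on K3 surfaces whose classes preserve no complex structure. Our Section \ref{sec:correct}, which modifies an automorphism near its singular points, is in the spirit of their construction. Shub--Sullivan \cite{SS} control entropy through handle decompositions. Their realization theorems use the Whitney trick, whose role is played here by positivity of complex intersections. For the Nielsen realization of finite-order and parabolic classes of $M_n$, see \cite{LLR} and \cite{Lee}.

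We also borrow the spectral argument in Proposition \ref{sink} from Diller--Favre \cite{DF}, and the use of positive forms vanishing on a given compact set from Duval--Sibony \cite{DS}.

\subsection{Outline}

Section \ref{sec:cox} gives a normal form for classes with $\lambda>1$. Section \ref{sec:bir} builds a birational map with a source and a sink from this normal form. Section \ref{sec:surg} performs the surgery and bounds the entropy. Section \ref{sec:correct} corrects the action on homology by an element of a finite parabolic subgroup. Section \ref{sec:proof} treats the classes with $\lambda=1$ and completes the proofs.

\section{Coxeter theory of $\Mod(M_n)$}\label{sec:cox}

In this section we recall the Coxeter structure on the group of smooth classes and use it to factor a class along its axis.

\subsection{The smooth classes}

Let $L=H_2(M_n,\Z)$, with standard basis $H,E_1,\dots,E_n$ and intersection product $x\cdot y$. Let $K=-3H+\sum E_i$. The \emph{simple roots} are
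\[ \alpha_0=H-E_1-E_2-E_3,\qquad \alpha_i=E_i-E_{i+1}\quad(0<i<n),\qquad \alpha_n=E_n. \]
For a set $J$ of simple roots, let $W_J$ be the group generated by the reflections $\RRef_\alpha$, $\alpha\in J$. Let $G_n$ be generated by all the simple reflections, and $W_n$ by those other than $\RRef_{\alpha_n}$. The group $W_n$ fixes $K$.

The smooth classes in $\Mod(M_n)$ are exactly the elements of $\pm G_n$ (\cite{Wal} for $n\le9$, and \cite{FM,LL} in general). Those in $\Mod^+(M_n)$ form $G_n$. In particular, the property of containing an entropy minimizer is invariant under conjugation in $G_n$.

The group $G_n$ is a Coxeter group. It acts on $\HH^n$ with fundamental chamber $D=\{x:x\cdot\alpha_i\ge0\text{ for all }i\}$. If $x\cdot\alpha_i\ge0$ for all $i$, then the stabilizer of the vector $x$ is generated by the simple reflections that fix it \cite[Theorem 5.13]{Hum}.

Call a root of $G_n$ \emph{exceptional} if it has square $-1$. If two distinct exceptional walls meet in $\HH^n$, their roots span a negative definite lattice and so are orthogonal. Let $\Phi$ be the root system of $W_n$, and let $\cE=W_nE_n$.

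\subsection{A normal form along the axis}

Let $g\in G_n$ have $\lambda=\lambda(g)>1$. The eigenvalues $\lambda^{\pm1}$ are simple, and their eigenvectors $\eta^\pm$ are the endpoints of the axis $\ell$. All other eigenvalues have modulus one.

\begin{proposition}\label{nf}
Let $k=k(g)$. After conjugating $g$ in $G_n$, there are a subspace $V\subset L_\R$ containing $\eta^\pm$, a set $J$ of simple roots, and a factorization
\[ g=ug_0,\qquad g_0=\RRef_{e_0}\cdots\RRef_{e_{k-1}}w,\qquad u\in W_J,\quad e_t\in\cE,\quad w\in W_n \]
with the following properties. When $k\ge1$, we extend the sequence $(e_t)$ to all $t\in\Z$ by $e_{t+k}=we_t$.
\begin{enumerate}
\item The group $W_J$ is finite, its roots are the roots of $G_n$ orthogonal to $V$, and $w$ permutes $J$.
\item If $k=0$, then $V$ is spanned by $\eta^\pm$. If $k\ge1$, then $e_0\cdot\eta^-\neq0$, and for each $t$ the vectors $e_s$ with $s<t$ span $V$.
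\item If $s<t$ and $e_s=e_t$, then $e_r\cdot e_s\ne0$ for some $r$ with $s<r<t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $x\in\ell$ lying only on those walls that contain $\ell$, and conjugate so that $x\in D$. The stabilizer of $x$ is a finite group $W_I$, which fixes $\ell$ pointwise.

If $k=0$, define $V$ as in (b). Otherwise let $V$ be spanned by the exceptional roots whose walls cross $\ell$. Such a root pairs nontrivially with both $\eta^+$ and $\eta^-$. Since $V$ is $g$-invariant, it contains $\eta^\pm$. In both cases $V^\perp$ is negative definite and $W_I$ preserves $V$, so each root of $W_I$ lies in $V$ or in $V^\perp$.

Put $J=I\cap V^\perp$. The roots of $W_J$ are then exactly the roots orthogonal to $V$. They include every exceptional root whose wall contains $\ell$, because such a wall meets all the walls crossing $\ell$. Since $g$ preserves the root system of $W_J$, there is $u\in W_J$ such that $g_0=u^{-1}g$ permutes $J$.

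No wall of $W_J$ separates $D$ from $g_0D$, and $g_0x=gx$. So the exceptional walls separating $D$ from $g_0D$ are the $k$ walls that cross $[x,gx]$. A reduced word for $g_0$ therefore contains the letter $\RRef_{\alpha_n}$ exactly $k$ times. Moving all other letters to the right gives the stated factorization, and the $k$ walls are those of the roots
\[ a_t=\RRef_{e_0}\cdots\RRef_{e_{t-1}}e_t,\qquad 0\le t<k. \]

Suppose $k\ge1$ and define $a_t$ by this formula for all $t\ge0$. Then $a_{t+k}=g_0a_t$. Hence the $a_t$ have pairwise distinct walls and span $V$. If (c) failed for some $0\le s<t$, we would have $a_t=-a_s$. This proves (c), by periodicity. The vectors $e_0,\dots,e_T$ have the same span as $a_0,\dots,a_T$, which is $V$ for large $T$. Applying powers of $w^{-1}$ gives (b). Finally, $w$ agrees with $g_0$ on $V^\perp$, which gives (a).
\end{proof}

Note that $V$ is nondegenerate. By (a), $w$ preserves the set of positive roots in $\Phi\cap V^\perp$.

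\section{Birational models via cuspidal cubics}\label{sec:bir}

The goal of this section is to realize the factorization of Proposition \ref{nf} by a periodic chain of contractions and blow-ups whose return map has a sink.

\subsection{Marked surfaces}

Let $\rho\in L_\C$. Parametrize the smooth locus of a cuspidal plane cubic by $z\in\C$ so that three points are collinear exactly when $z_1+z_2+z_3=\rho\cdot H$. The cusp is $z=\infty$. Blow up successively the points $z=\rho\cdot E_i$ on the strict transform of the cubic. We obtain a surface $S(\rho)$ with an identification $H_2(S(\rho),\Z)=L$ and a parametrized anticanonical curve $C$.

If a divisor of class $x$ meets $C$ only at smooth points, the parameters of these points add up to $\rho\cdot x$. Changing the parameter gives isomorphisms
\begin{equation}\label{scale}
S(\rho)\cong S(c\rho)\quad(z\mapsto cz),\qquad S(\rho)\cong S(\rho-bK)\quad(z\mapsto z+b),
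\end{equation}
which act trivially on $L$. Put $\Phi_\rho=\{\alpha\in\Phi:\rho\cdot\alpha=0\}$. The next lemma is standard; cf. \cite{Har,McM}.

\begin{lemma}\label{torelli}
\begin{enumerate}
\item If $v\in W_n$ sends the positive roots in $\Phi_\rho$ to positive roots, then $v$ is induced by an isomorphism $S(\rho)\to S(v\rho)$ preserving $C$ and $z$.
\item Every simple root in $\Phi_\rho$ is the class of a smooth rational curve disjoint from $C$. The root $\alpha_n$ is the class of a $(-1)$-curve.
\item If $e\in\cE$ is orthogonal to $\Phi_\rho$, then $e$ is the class of a $(-1)$-curve meeting $C$ at $z=\rho\cdot e$. If moreover $\rho'-\rho\in\C e$ and $\Phi_{\rho'}=\Phi_\rho$, then contracting this curve and blowing up the point $z=\rho'\cdot e$ yields $S(\rho')$.
\item Distinct elements of $\cE$ have nonnegative product.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Following a reduced word for $v$ reduces us to the case $v=\RRef_{\alpha_i}$ with $\rho\cdot\alpha_i\ne0$. For $i>0$ this interchanges the blow-ups of two distinct points. For $i=0$ the first three points, possibly infinitely near, are not collinear. The quadratic transformation based at them carries $C$ to a cuspidal cubic and gives the isomorphism.

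(b) The curves are the strict transform of the $i$th exceptional curve, the strict transform of the line through the first three points, and the last exceptional curve.

(c) Choose $v\in W_n$ of minimal length with $ve=E_n$. Reflections in $\Phi_\rho$ fix $e$, so minimality implies that $v$ satisfies the hypothesis of (a) \cite[Proposition 5.7]{Hum}. This reduces the claim to the case $e=E_n$, where it holds by construction.

(d) Apply (c) to a generic $\rho$.
\end{proof}

\subsection{Periodic chains}

For the rest of this section we use the notation of Proposition \ref{nf} and assume $k\ge1$. Let $\pi_t(x)=x+(x\cdot e_t)e_t$ be the orthogonal projection to $e_t^\perp$. For $s<t$, define
\[ x_{ts}=\pi_{s+1}\cdots\pi_{t-1}e_t,\qquad \theta_{ts}=x_{ts}\cdot e_s\in\Z. \]
Then $x_{ts}=e_t+\sum_{s<r<t}\theta_{tr}e_r$. Let $t^-$ be the largest $s<t$ with $e_s\cdot e_t\ne0$. It exists by Proposition \ref{nf}(b).

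\begin{lemma}\label{pos}
All $\theta_{ts}$ are nonnegative, and $\theta_{tt^-}>0$. For each $t$ there is $s<t^-$ with $\theta_{ts}>0$, and any such $s$ also satisfies $\theta_{ts^-}>0$.
\end{lemma}

\begin{proof}
Call a vector \emph{nef} if it pairs nonnegatively with all of $\cE$. By Lemma \ref{torelli}(d), each $\pi_t$ preserves the set of nef vectors. By Proposition \ref{nf}(c) we have $e_{t^-}\ne e_t$, so $m=\theta_{tt^-}=e_t\cdot e_{t^-}\ge1$. The vector
\begin{equation}\label{yt} y_t=e_t+me_{t^-} \end{equation}
is nonzero, nef, and has square $m^2-1\ge0$. Thus $x_{ts}$ is nef for all $s<t^-$, which proves the first claim.

Since $V$ is nondegenerate, $y_t\cdot e_s\ne0$ for some $s<t^-$, and the largest such $s$ has $\theta_{ts}>0$. Finally, if $s<t^-$ and $\theta_{ts}>0$, pair the identity
\[ x_{ts^-}=x_{ts}+\theta_{ts}e_s+\sum_{s^-<r<s}\theta_{tr}e_r \]
with $e_{s^-}$. The first term contributes a nonnegative number and the second a positive one. The remaining $e_r$ are orthogonal to $e_s$, hence different from $e_{s^-}$, so they contribute nonnegatively.
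\end{proof}

A \emph{chain} with multiplier $\delta\in\C^*$ is a sequence $\rho_t\in L_\C$, $t\in\Z$, such that
\[ \rho_{t+1}-\rho_t\in\C e_t,\qquad \rho_{t+k}=\delta^{-1}w\rho_t. \]
Put $p_t=\rho_t\cdot e_t$ and $q_t=\rho_{t+1}\cdot e_t$. Then $p_{t+k}=\delta^{-1}p_t$ and $q_{t+k}=\delta^{-1}q_t$, and
\begin{equation}\label{rec}
\rho_{t+1}=\pi_t\rho_t-q_te_t,\qquad \rho_t=\pi_t\rho_{t+1}-p_te_t.
\end{equation}

Let $A=w^{-1}\pi_{k-1}\cdots\pi_0$. If $\delta^{-1}$ is not an eigenvalue of $A$, the first equation in \eqref{rec} shows that every $q=(q_0,\dots,q_{k-1})\in\C^k$ determines a unique chain. The second equation shows the same for $p=(p_0,\dots,p_{k-1})$, again for all but finitely many $\delta$. Hence $p=\Theta(\delta)q$, where $\Theta$ is an invertible matrix of rational functions. For small $|\delta|$, iterating \eqref{rec} gives convergent series
\begin{equation}\label{series}
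\rho_t=-\sum_{s<t}q_s\,\pi_{t-1}\cdots\pi_{s+1}e_s,\qquad p_t=-\sum_{s<t}\theta_{ts}q_s.
\end{equation}

\begin{lemma}\label{generic}
For a dense set of pairs $(\delta,q)$ with $0<|\delta|<1$, the chain is \emph{generic} in the following sense: $\rho_t\in V_\C$ and $\Phi_{\rho_t}=\Phi\cap V^\perp$ for all $t$, and the numbers $p_t,q_t$ $(t\in\Z)$ are nonzero and pairwise distinct.
\end{lemma}

\begin{proof}
We have $\rho_t\in V_\C$ by \eqref{series} and analytic continuation. The other conditions require the nonvanishing of countably many rational functions of $(\delta,q)$, so it suffices to show that none of these vanishes identically. A series $\sum_{s<t}c_sq_s$ with constant coefficients vanishes identically only if all $c_s$ are zero.

The vectors $\pi_{t-1}\cdots\pi_{s+1}e_s$, $s<t$, span $V$. So $\rho_t\cdot\alpha$ vanishes identically only if $\alpha\perp V$. The $q_t$ are generically nonzero and distinct, and so are the $p_t$ because $\Theta$ is invertible. An identity $p_t=q_s$ would force $s<t$ and $\theta_{ts}=-1$, contrary to Lemma \ref{pos}.
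\end{proof}

Fix a generic chain and put $S_t=S(\rho_t)$. By Lemma \ref{torelli}(c), there is a birational map
\[ F_t:S_t\dashrightarrow S_{t+1} \]
that contracts a $(-1)$-curve $R_t$ of class $e_t$ to the point $p_t\in C$, and blows up $q_t\in C$ to a curve $R_t'$. It preserves $z$. By \eqref{scale} and Lemma \ref{torelli}(a), there is an isomorphism $\iota:S_k\to S_0$ that multiplies $z$ by $\delta$ and induces $w^{-1}$ on $L$.

The \emph{return map} $\iota F_{k-1}\cdots F_0$ acts on $C$ by $z\mapsto\delta z$. It is a local isomorphism at its fixed points $0,\infty\in C$.

\begin{lemma}\label{mult}
The return map has eigenvalues $\delta^{-2},\delta^{-3}$ at $\infty$. At $0$ its eigenvalues are $\delta$ and
\[ \kappa=\delta^{3-n}\prod_{t=0}^{k-1}p_t/q_t. \]
\end{lemma}

\begin{proof}
Near the cusp there are coordinates $\xi,\zeta$ in which $C=\{\zeta^2=\xi^3\}$, with $\xi\sim z^{-2}$ and $\zeta\sim z^{-3}$ on $C$. This gives the first claim. It also shows that the return map multiplies $\zeta^2-\xi^3$ by a unit whose value at the cusp is $\delta^{-6}$.

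The pullback of $\mathcal O(C)$ to the normalization of $C$ has degree $9-n$. Let $\sigma$ be a meromorphic section with divisor $(9-n)[0]$. The derivative of the return map sends $\sigma(z)$ to $m(z)\sigma(\delta z)$ for a rational function $m$ with $m(\infty)=\delta^{-6}$. Each contraction contributes a simple zero of $m$, and each blow-up a simple pole. Thus $m(z)=\delta^{-6}\prod(z-p_t)/(z-q_t)$. Since $\sigma$ has order $9-n$ at $0$, the normal eigenvalue there is $\delta^{9-n}m(0)$.
\end{proof}

\subsection{Existence of a sink}

The cusp is a source because $|\delta|<1$. We now make the other fixed point a sink.

\begin{proposition}\label{sink}
Suppose that $k\ge2$, or that $k=1$ and $\lambda$ is not a root of a polynomial \eqref{exc}. Then some generic chain has $|\kappa|<1$.
\end{proposition}

\begin{proof}
By Lemma \ref{generic}, it suffices to find any $(\delta,q)$ with $0<|\delta|<1$ near which $|\kappa|<1$.

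\emph{The case $k\ge2$.} Suppose some row of $\Theta$ has two nonzero entries. For generic $\delta$ we can then choose $q$ with all entries nonzero and with some $p_t=0$. This gives $\kappa=0$.

Suppose instead that each row has one nonzero entry. By \eqref{series}, $\theta_{ts}\neq0$ then implies $s\equiv t^-\pmod k$. Since $\Theta$ is invertible, $t\mapsto t^-$ induces a permutation of $\Z/k\Z$. With $s$ as in Lemma \ref{pos} we have $t^-\equiv s\equiv s^-$. So this permutation fixes every element of its image, and is the identity. Thus $\theta_{ts}=0$ whenever $s\not\equiv t$.

The formula for $x_{ts}$ and induction on $t-s$ now give $e_s\cdot e_t=0$ whenever $s\not\equiv t$. Hence $V$ is the orthogonal sum of the $k$ subspaces spanned by the residue classes. Each summand is nondegenerate and contains a nonzero vector \eqref{yt} of nonnegative square, so each has a positive direction. This is impossible in signature $(1,n)$ when $k\ge2$.

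\emph{The case $k=1$.} Here
\[ \Theta(\delta)=-\sum_{j\ge1}\theta_{j0}\delta^j,\qquad \kappa=\delta^{3-n}\Theta(\delta). \]
We are done if $\Theta$ has a zero with $0<|\delta|<1$, so assume that it has none. Iterating the second equation in \eqref{rec} for large $|\delta|$ gives $q_0=\Theta(\delta^{-1})p_0$. Hence $\Theta(\delta)\Theta(\delta^{-1})=1$, and $|\Theta|=1$ on the unit circle.

The poles of $\Theta$ in the unit disc are reciprocals of eigenvalues of $A$, and their orders are at most the multiplicities. We have $(Ax)^2\ge x^2$ for all real $x$. On the real subspace belonging to the eigenvalues of modulus greater than one, this gives $x^2\ge(A^{-j}x)^2\to0$. That subspace is therefore positive semidefinite and has dimension at most one. So $\Theta$ has at most one pole $1/\mu$ in the disc, and this pole is simple and real.

If there were no pole, $\Theta$ would be a monomial, contrary to Lemma \ref{pos}. Therefore, for some $d\ge1$,
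\[ -\Theta(\delta)=\pm\delta^d\,\frac{\mu-\delta}{1-\mu\delta}=\pm\delta^d\bigl(\mu+(\mu^2-1)\delta+\cdots\bigr). \]
The coefficients are nonnegative integers, so the sign is $+$ and $\mu\ge2$ is an integer. If $d\ge n-2$, then $|\kappa|<1$ for small $\delta$.

It remains to exclude $d\le n-3$. Take $\rho_0=\eta^-$ and $\rho_1=\RRef_{e_0}\rho_0$. These define a chain with $\delta=\lambda^{-1}$ and $q_0=-p_0\ne0$. Also $\lambda\ne\mu$, because $\lambda$ is an algebraic unit. Thus $\Theta(\lambda^{-1})=-1$. This equation says that $\lambda$ is a root of $x^{d+1}-\mu x^d-\mu x+1$, so $d\le n-3$ contradicts the hypothesis.
\end{proof}

\section{From birational maps to diffeomorphisms}\label{sec:surg}

In this section we replace each $F_t$ by a diffeomorphism and estimate the entropy of the resulting return map.

\subsection{A surgery lemma}

Fix $t$ and drop it from the notation, so that $F:S\dashrightarrow S'$ contracts $R$ to $p$ and blows up $q$ to $R'$. Let $\gamma$ be an embedded arc from $p$ to $q$ in the smooth locus of $C$. We regard $\gamma$ as lying in both $S$ and $S'$.

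\begin{lemma}\label{surgery}
Let $O\subset S$ and $O'\subset S'$ be open neighborhoods of $\gamma$. There is a diffeomorphism $f:S\to S'$ such that:
\begin{enumerate}
\item $f$ induces $\RRef_e$ on $L$;
\item $f=F$ outside a prescribed neighborhood of $R\cup\gamma$, and $f^{-1}=F^{-1}$ outside a prescribed neighborhood of $R'\cup\gamma$;
\item $f$ is holomorphic near every point $x$ with $x\notin O$ and $f(x)\notin O'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the common blow-down of $S$ and $S'$, choose a thin neighborhood $\Omega\times\Delta$ of $\gamma$ with holomorphic coordinates $(z,y)$. Here $\Delta$ is a disc about $0$, the curve $C$ is $\{y=0\}$, and $\Omega\subset O\cap O'$ is a topological disc in $C$. Let $B\subset S$ and $B'\subset S'$ be the blow-ups of $\Omega\times\Delta$ at $(p,0)$ and $(q,0)$. Let $Z\subset B$ and $Z'\subset B'$ be the strict transforms of $\{z=p\}$ and $\{z=q\}$.

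\emph{Step 1: a finger move.} Choose a smooth map $a:\Delta\to\Omega$ that equals $p$ outside a compact set and has $a^{-1}(q)=\{0,y_1\}$, with $\det da<0$ at $0$ and $\det da>0$ at $y_1$. Choose a compactly supported diffeomorphism $m(z,y)=(m_y(z),y)$ with $m_y(p)=a(y)$. The image of $\{z=p\}$ under $m$ meets $\{z=q\}$ in exactly two points.

We modify $m$ near $(p,0)$ and $(p,y_1)$, without creating further intersections, so that its germs there are respectively
\[ (z,y)\mapsto(q+\bar y,\ \bar z-\bar p)\qquad\text{and}\qquad(z,y)\mapsto(q+y-y_1,\ y_1+z-p). \]
To do so, first make $m$ affine near each point. The matrices in $\GL_4^+(\R)$ whose $\partial z/\partial y$ block has determinant of a given sign form a connected set. So we can interpolate to the required linear map along a path in this set, traversed slowly as a function of the logarithm of the radius.

The first germ is antilinear, so $m$ lifts to a diffeomorphism $f_1:B\to B'$ that reverses the orientation of the exceptional curve. Extended by $F$, it induces $\RRef_e$. The first intersection point disappears in the blow-up, because the two tangent lines there are different. Thus $Z\cap f_1^{-1}(Z')$ is the single point $(p,y_1)$, and $f_1$ is holomorphic on a neighborhood $U$ of it.

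\emph{Step 2: squeezing.} The map $\psi_\epsilon(z,y)=(z,\epsilon y)$ lifts holomorphically to $B$ and $B'$ and commutes with $F$. Define $f=\psi_\epsilon f_1\psi_\epsilon^{-1}$ on $\psi_\epsilon(B)$, and $f=F$ elsewhere. Then (a) and (b) hold.

Let $T\subset B$ be a compact set outside which $f_1=F$. Choose open neighborhoods $N\supset Z$ and $N'\supset Z'$ with $T\cap N\cap f_1^{-1}(N')\subset U$. As $\epsilon\to0$, the map $\psi_\epsilon$ converges to the projection onto $\Omega$, uniformly on compact subsets of $B\setminus Z$ and of $B'\setminus Z'$. So for small $\epsilon$,
\[ \psi_\epsilon(T\setminus N)\subset O,\qquad \psi_\epsilon(f_1(T)\setminus N')\subset O'. \]
A point as in (c) therefore lies either in $\psi_\epsilon(U)$ or outside $\psi_\epsilon(T)$. In both cases $f$ is holomorphic near it.
\end{proof}

\subsection{Trapping regions}

Fix a generic chain with $|\kappa|<1$. Let $X=S_0\sqcup\dots\sqcup S_{k-1}$. From now on, $F:X\dashrightarrow X$ denotes the map given by $F_t$ on $S_t$, followed by $\iota$ when $t=k-1$. It has an attracting cycle at $z=0$ and a repelling cycle at $z=\infty$.

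The points $p_t,q_t$ with $0\le t<k$ have distinct images in the torus $\C^*/\delta^{\Z}$. We can therefore choose smooth arcs $\gamma_t\subset\C^*$ from $p_t$ to $q_t$ such that all the translates $\delta^j\gamma_t$ are pairwise disjoint.

Let $K^+\subset X$ consist of the attracting cycle and the forward orbits of the arcs $\gamma_t\subset S_{t+1}$. Let $K^-$ consist of the repelling cycle and the backward orbits of the arcs $\gamma_t\subset S_t$. Both sets are compact. By the choice of arcs, $K^+$ misses each $R_t\cup\gamma_t\subset S_t$, and $K^-$ misses each $R_t'\cup\gamma_t\subset S_{t+1}$.

Hence $K^\pm$ has arbitrarily small open neighborhoods that are mapped holomorphically into themselves by $F^{\pm1}$, and in which all $F^{\pm1}$-orbits converge to the relevant cycle. We call these neighborhoods \emph{traps}. Fix traps $O^\pm$ whose closures miss the sets just listed.

\begin{lemma}\label{forms}
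There are smooth, closed, semipositive $(1,1)$-forms $\omega^\pm$ on $X$ such that $\omega^\pm$ vanishes near $K^\pm$ and is strictly positive outside $O^\pm$.
\end{lemma}

\begin{proof}
Fix a sign and a component $S$ of $X$, and put $Y=K^\pm\cap S$. This set is a point together with a sequence of disjoint arcs converging to it, so it does not separate the sphere $C$. Embed $S$ in projective space so that $Y$ lies in an affine chart $\C^r$.

The set $Y$ is polynomially convex. Indeed, points off $C$ are separated from it by equations of $C$, and points of $C$ by Runge's theorem. To obtain a function that is regular at the cusp, multiply a high power of a separating function by a fixed function with a double zero there.

By \cite[Theorem 2.6.11]{Hor}, there is a smooth, strictly plurisubharmonic exhaustion $v$ of $\C^r$ that is negative on $Y$ and positive on $(S\cap\C^r)\setminus O^\pm$. Choose $c$ so that $v_0(\xi)=\log(1+|\xi|^2)-c$ is negative on $Y$. On a large ball, take a regularized maximum of $0$, $\epsilon v$ and $v_0$, with $\epsilon$ so small that this equals $v_0$ near the boundary. Extend it by $v_0$. Applying $dd^c$ gives a form that extends to projective space and restricts to the required form on $S$.
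\end{proof}

\subsection{The entropy estimate}

\begin{proposition}\label{entropy}
Suppose that $k\ge1$ and that some generic chain has $|\kappa|<1$. Then $S_0$ has a diffeomorphism that induces $g_0$ and has entropy $\log\lambda$. The roots in $J$ are classes of smooth rational curves, and the diffeomorphism permutes these curves and is holomorphic near them.
\end{proposition}

\begin{proof}
Choose traps $O_1^\pm\subset O^\pm$ on which $\omega^\pm$ vanishes. Apply Lemma \ref{surgery} to each $F_t$, with $O=O_1^-\cap S_t$ and $O'=O_1^+\cap S_{t+1}$. We obtain a diffeomorphism $f$ of $X$ with $f^{\pm1}=F^{\pm1}$ on $O^\pm$.

By Lemma \ref{torelli}(b), the roots in $J$ are classes of curves on each $S_t$. These curves are disjoint from $R_t$, since $J\perp e_t$, and they meet $C$ at most at $z=0$. So we may perform the surgeries away from them. The restriction of $f^k$ to $S_0$ induces
\[ w^{-1}\RRef_{e_{k-1}}\cdots\RRef_{e_0}=g_0^{-1}. \]
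We will show that $h(f)\le\frac1k\log\lambda$. By \eqref{yomdin}, the restriction of $f^{-k}$ to $S_0$ is then the required map.

We first claim that, for every $j\ge0$,
\begin{equation}\label{positive}
\omega^-\wedge(f^j)^*\omega^+\ge0\quad\text{at every point of }X.
\end{equation}
This is clear at $x$ if $f$ is holomorphic near $x,\dots,f^{j-1}(x)$. Otherwise Lemma \ref{surgery}(c) gives an $i$ with $0\le i<j$ such that $f^i(x)\in O_1^-$ or $f^{i+1}(x)\in O_1^+$. Then $x\in O_1^-$ or $f^j(x)\in O_1^+$, and the form vanishes at $x$.

Let $\Lambda$ be the compact set of points whose full orbits avoid $O^+\cup O^-$. Every invariant probability measure is carried by $\Lambda$ and the two cycles. So $h(f)=h(f|_\Lambda)$ by the variational principle. Fix a K\"ahler form $\omega$ on $X$. There is a neighborhood $U$ of $\Lambda$ on which $f$ is holomorphic and $\omega^\pm\ge c\,\omega$ for some $c>0$.

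We now follow Gromov \cite{Gro}. Let $U_N=\{x:f^i(x)\in U\text{ for }0\le i<N\}$. The set
\[ \Gamma_N=\{(x,f(x),\dots,f^{N-1}(x)):x\in U_N\} \]
is a closed complex surface in $U^N$. For small $\epsilon$, an $(N,\epsilon)$-separated subset of $\Lambda$ gives disjoint balls in $U^N$ of radius $\epsilon/2$ for the maximum metric, centered on $\Gamma_N$. By Lelong's inequality, each ball meets $\Gamma_N$ in volume at least some $c(\epsilon)>0$ independent of $N$. So the size of the separated set is at most a constant times
\[ \sum_{0\le i\le j<N}\int_{U_N}(f^i)^*\omega\wedge(f^j)^*\omega\ \le\ c^{-2}\sum_{0\le i\le j<N}\int_X\omega^-\wedge(f^{j-i})^*\omega^+. \]
Here we used \eqref{positive} to enlarge the domain of integration. The forms $\omega^\pm$ are closed, so the right side is at most a constant times $N^2\max_{j<N}\|f^j_*\|$. This has exponential growth rate $\frac1k\log\lambda$.
\end{proof}

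\section{Correcting by a finite parabolic subgroup}\label{sec:correct}

In this section we show that the factor $u$ in Proposition \ref{nf} can be inserted without increasing entropy.

\subsection{Replacing a periodic point}

We use Parkhe's gluing theorem \cite{Par}: if diffeomorphisms of two manifolds agree along identified boundary components, then the glued homeomorphism is conjugate to a diffeomorphism. The conjugacy only reparametrizes a collar, so it does not affect the action on homology.

Let $f$ be an orientation-preserving diffeomorphism of a compact $4$-orbifold, with an interior fixed point $x$ modeled on $\R^4/\Gamma$. We consider two cases. If $\Gamma=1$, put $\mathcal N=\GL_4^+(\R)$. If $1\ne\Gamma\subset\mathrm{SU}(2)$, assume that $f$ is holomorphic near $x$, and let $\mathcal N$ be the normalizer of $\Gamma$ in $\GL_2(\C)$. In both cases $\mathcal N$ acts projectively on $S^3/\Gamma$, and the derivative of $f$ at $x$ is represented by some $B\in\mathcal N$.

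\begin{lemma}\label{paste}
Let $Q$ be a compact manifold with boundary $S^3/\Gamma$. Let $\varphi$ be a diffeomorphism of $Q$ of zero entropy that acts on $\partial Q$ through an element of the component of $\mathcal N$ containing $B$. Then replacing $x$ by $(Q,\varphi)$ yields a diffeomorphism of entropy at most $h(f)$. The same holds for a periodic orbit, with $\varphi$ as the return map.
\end{lemma}

\begin{proof}
The map $f$ extends smoothly to the real oriented blow-up at $x$, and acts on the new boundary by $B$. Attach a collar whose slices are mapped to themselves by the elements of a path in $\mathcal N$ from $B$ to $\varphi|_{\partial Q}$. Then attach $Q$ and apply Parkhe's theorem. An ergodic measure for the new map is carried by the complement of $x$, by one slice, or by $Q$. Projective maps have zero entropy, so the variational principle gives the bound. For a periodic orbit, use one copy of the collar and of $Q$ at each point.
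\end{proof}

\begin{lemma}\label{signed}
Let $f$ be an orientation-preserving diffeomorphism of a closed $4$-manifold $M$ with a fixed point. Let $b$ be a signed permutation of $\Z^m$. Then $M\#m\overline{\CP^2}$ has a diffeomorphism that induces $f_*\oplus b$ and has entropy at most $h(f)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{paste} repeatedly. First replace the fixed point by a ball on which the map is the identity. For each cycle of $b$, of length $j$ say, replace a point of this ball by a ball carrying a rotation of order $j$. Then replace an orbit of length $j$ by blown-up balls. As return map take the identity or complex conjugation, according to the sign of the cycle.
\end{proof}

\subsection{Invariant configurations of curves}

\begin{proposition}\label{correct}
Let $f$ be a diffeomorphism of a compact oriented $4$-manifold $M$. Suppose that $f$ permutes a finite set $Z$ of smooth rational curves in the interior, near which $M$ is complex and $f$ is holomorphic. Assume that each connected component of $Z$ is an $ADE$ configuration of $(-2)$-curves. If $M$ is closed, we also allow one component that is a chain of $(-2)$-curves ending in a $(-1)$-curve. Let $W_Z$ be generated by the reflections in these curves.

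Then for every $u\in W_Z$ there is a diffeomorphism of $M$ that induces $uf_*$ on rational homology and has entropy at most $h(f)$. It agrees with $f$ on $\partial M$.
\end{proposition}

\begin{proof}
We use induction on the number of curves. The orthogonal complement of $Z$ in $H_2(M,\mathbb Q)$ is carried by the complement of the curves, so the modifications below do not change the action on it.

A chain ending in a $(-1)$-curve contracts to a smooth fixed point. The map $uf_*$ acts on the span of the chain by a signed permutation, so Lemma \ref{signed} deals with this component.

Let $Z_0$ be an $ADE$ component, of period $j$. Contract it to a point $\C^2/\Gamma$, and let $B\in\mathcal N$ represent the derivative of $f^j$ there. Let $\sigma$ be the diagram automorphism induced by $B$, and let $a\in W_{Z_0}\sigma$ be the action of $(uf_*)^j$ on the span of $Z_0$. Let $Q$ be the minimal resolution of a ball in $\C^2/\Gamma$. It suffices to find a diffeomorphism $\varphi$ of $Q$ that satisfies the hypotheses of Lemma \ref{paste} and induces $a$. The resulting action on homology is then correct up to conjugation by $W_Z$, and this conjugation is realized by Dehn twists. Moving $B$ within its component, we may assume that it is unitary.

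We use the following facts about simple singularities \cite{Loo,Slo}. Put $\mathfrak h=H^2(Q,\C)$.
\begin{itemize}
\item The periods of the holomorphic $2$-form identify the base of the semiuniversal deformation of $\C^2/\Gamma$ with $\mathfrak h/W_{Z_0}$.
\item Over $\mathfrak h$ there is a simultaneous resolution, with fibers $Q_v$ and $Q_0=Q$. The $2$-form on $Q_v$ has class $v$. The exceptional curves of $Q_v$ form a base of the system of roots that vanish on $v$.
\item The compact group $\mathcal N\cap\mathrm U(2)$ acts on the semiuniversal deformation. The element $B$ multiplies the $2$-form by $\det B$ and acts on the base by $(\det B)\sigma$. If it preserves a fiber, then it acts on the homology of the resolution by an element of $W_{Z_0}\sigma$.
\end{itemize}

Choose a small eigenvector $v\ne0$ of $a$ in $\mathfrak h$, say $av=\zeta v$. After multiplying $B$ by a unit scalar, we may assume $\det B=\zeta^{-1}$. Then $B$ preserves the fibers over the segment from $0$ to $v$, and so induces an automorphism $\varphi_0$ of $Q_v$. It has zero entropy, since it lies in a compact group. By Ehresmann's theorem $Q_v\cong Q$, and by its equivariant version we may assume that $\varphi_0$ acts on the boundary as $B$.

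The action $a'$ of $\varphi_0$ lies in $W_{Z_0}\sigma$ and satisfies $a'v=\zeta v$. So $a(a')^{-1}\in W_{Z_0}$ fixes $v$, and is therefore a product of reflections in the exceptional curves of $Q_v$. There are fewer of these curves than in $Z_0$. The inductive hypothesis, applied to $\varphi_0$, gives $\varphi$.
\end{proof}

\section{Entropy realization}\label{sec:proof}

We first treat the classes that have no axis, and then assemble the proofs.

\subsection{Elliptic and parabolic classes}

\begin{proposition}\label{zero}
Every $g\in G_n$ with $\lambda(g)=1$ contains a diffeomorphism of zero entropy.
\end{proposition}

\begin{proof}
If $g$ has finite order, it fixes a point of $\HH^n$ and is conjugate into a finite group $W_J$. Apply Proposition \ref{correct} to the identity map of $S(0)$ and the curves given by Lemma \ref{torelli}(b).

Otherwise $g$ fixes a primitive isotropic vector $v\in L$ in the closure of the positive cone. After conjugation we may assume $v\cdot\alpha_i\ge0$ for all $i$. The stabilizer of $v$ is then an infinite parabolic subgroup, so its diagram has an affine component with null vector $v$. The diagram of $G_n$ has at most two affine subdiagrams, and they give the following two cases.

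\emph{Case 1: $n\ge9$ and $v=3H-E_1-\dots-E_9$.} The stabilizer is the product of $W_9$ with the group of signed permutations of $E_{10},\dots,E_n$. By Lemma \ref{signed}, it suffices to take $n=9$ and to find a representative of zero entropy with a fixed point.

The group $W_9$ acts on a horosphere as the affine Weyl group of $E_8$, and $g$ translates along a line $\ell$ in it. Conjugate so that a generic point of $\ell$ lies in $D$, and let $J$ consist of the simple roots whose walls contain $\ell$. Write $g=ug_0$, where $u\in W_J$ and $g_0$ permutes $J$.

Let $\rho\in K^\perp\otimes\R$ lift the direction of $\ell$. Then $g_0\rho\in\rho+\R K$, and $\Phi_\rho$ consists of the roots that are constant on $\ell$. Such a root is positive exactly when it is positive on $\ell$ or is a positive root of $W_J$. So $g_0$ preserves the set of positive roots in $\Phi_\rho$. By Lemma \ref{torelli}(a) and \eqref{scale}, $g_0$ is induced by an automorphism of $S(\rho)$. This automorphism fixes the cusp, and has zero entropy by \cite{Gro}. Now insert $u$ using Proposition \ref{correct}. The cusp remains a fixed point.

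\emph{Case 2: $v=H-E_1$.} Give $M_n$ the handle decomposition with one $0$-handle, one $4$-handle, and $2$-handles attached along the following link. There is a Hopf link with framings $0$ and $-1$, representing $v$ and $E_1$, and there are split $(-1)$-framed unknots representing $E_2,\dots,E_n$.

The stabilizer of $v$ is generated by the signed permutations of $E_2,\dots,E_n$ and the map
\[ v\mapsto v,\qquad E_j\mapsto E_j+v\ \ (j=2,3),\qquad E_1\mapsto E_1+E_2+E_3+v, \]
which fixes the other $E_j$. The signed permutations are realized by isotopies of the link. The displayed map is realized by sliding $E_2$ and $E_3$ over $v$, sliding $E_1$ over these two handles to unlink it from them, and then sliding $E_1$ over $v$ to restore its framing.

Order the $2$-handles in the blocks $\{v\}$, $\{E_2,\dots,E_n\}$, $\{E_1\}$. For each generator, the geometric intersection matrix of cores with cocores is block triangular, with permutation matrices on the diagonal. These matrices multiply under composition. So $g$ has a representative that preserves the handle filtration and whose geometric intersection matrices have spectral radius one. By \cite{SS}, such a map is isotopic to a fitted diffeomorphism, whose nonwandering set consists of the subshifts defined by these matrices. Its entropy is zero.
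\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{zero}, we may assume $\lambda=\lambda(g)>1$. Write $g=ug_0$ as in Proposition \ref{nf}.

Suppose $k(g)=0$, so that $g_0=w\in W_n$. The number $\lambda$ is a unit, and $\lambda^{-1}$ is the only eigenvalue of $g$ inside the unit circle, so the two are Galois conjugate. A root orthogonal to $\eta^+$ is therefore orthogonal to $\eta^-$, and $\Phi_{\eta^+}=\Phi\cap V^\perp$. Lemma \ref{torelli}(a) and \eqref{scale} give an automorphism
\[ S(\eta^+)\to S(\lambda\eta^+)\to S(\eta^+) \]
that induces $g_0$. Its entropy is $\log\lambda$ by \cite{Gro} and \eqref{yomdin}.

Suppose $k(g)\ge1$. If $g$ is not in the excluded family, Propositions \ref{sink} and \ref{entropy} give a diffeomorphism that induces $g_0$ and has entropy $\log\lambda$.

In both cases the map permutes the curves with classes in $J$ and is holomorphic near them. Since $W_J$ is finite, these curves satisfy the hypotheses of Proposition \ref{correct}. That proposition gives a diffeomorphism in the class $ug_0=g$ of entropy at most $\log\lambda$. Equality follows from \eqref{yomdin}.
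\end{proof}

\begin{proof}[Proof of Corollary \ref{squares}]
We have $f_*=\pm g$ with $g\in G_n$, so $f_*^2=g^2$. Either $\lambda(g^2)=1$, or $k(g^2)=2k(g)\ne1$. So Theorem \ref{main} applies to $g^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
Let $g\in W_n$ have $\lambda(g)>1$. A wall crossing the axis separates $g^{-j}D$ from $g^jD$ for large $j$. No exceptional wall separates two $W_n$-translates of $D$, so $k(g)=0$. This gives (a). Part (b) is Proposition \ref{zero}. The polynomials \eqref{exc} have degree at most $n-2$, and there are none when $n=3$. This gives (c) and (d).
\end{proof}

\end{document}
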